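\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact Ground States and Rigorous Stability of the Wigner Crystal in Optical Lattices with Artificial Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repulsive fermions in a spin-orbit coupled optical lattice are expected to crystallize when the lowest band is nearly flat and half filled. Chen and Scarola [arXiv:1607.00001] found, by diagonalizing systems of up to eight atoms, that this Wigner crystal survives non-zero bandwidth and band mixing. We prove its stability in the same two-band model for arbitrarily large systems. In an explicit range of the bandwidth $W$, band gap $\Delta_s$, and interaction $U$ there are exactly two ground states, both known in closed form. The gap above them has a size-independent lower bound, and it tends to $W/6$ for $U\gg\Delta_s\gg W$. We derive the dispersion of the emergent mode with an error that is uniform in $U$ and in system size. At every flatness ratio we also prove that the crystal requires a minimum interaction, that its gap stays bounded as $U\to\infty$, and that the bandwidth of the emergent mode vanishes at least as fast as $1/U$. The stability proof requires $\Delta_s/W>60$ for the full model, and $\Delta_s/W\geq7$ when band mixing is included without dispersion.
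\end{abstract}

\maketitle

\section{Introduction}

Raman-induced spin-orbit coupling can flatten the lowest band of an optical lattice \cite{zhang}, so that interactions decide the many-body state. Lin, Zhang, and Scarola \cite{lin} projected the Hubbard interaction into this band. At half filling they found numerically a Wigner crystal of spinors, with a gapped collective mode whose kinetics comes from the interaction.

Chen and Scarola \cite{chen} restored the bandwidth $W$ and the upper band, which lies a gap $\Delta_s$ higher. They mapped out a lobe of stability with six atoms and compared spectra with eight. They observed that band mixing leaves the ground state unchanged, lowers the many-body gap $\Delta_m$ by a factor of about 20 or more, and, together with dispersion, moves the minimum of the collective mode to total momentum $K=0$. Barbarino \emph{et al.} \cite{barbarino} studied crystals of the same Hamiltonian with the density matrix renormalization group on 96 sites. To our knowledge neither the ground state nor the gap has been established in the thermodynamic limit, even for the projected model.

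The closest rigorous results concern flat-band ferromagnetism \cite{mielke,tasaki92}. These include Tasaki's extension to dispersive bands \cite{tasaki95}, its recent generalization \cite{kitamura}, and a spin-wave gap in an anisotropic flat-band model \cite{homma}. They use hoppings designed so that strictly localized orbitals span the lowest band. For more general hoppings, Ref.~\cite{tasaki96} proves stability against a single spin flip. The spin-orbit coupled band has no strictly localized orbitals, and we want stability against all states.

In this work we bound the full Hamiltonian from below by an operator that counts crystal defects. Let $F=\Delta_s/W$ be the flatness ratio, $N$ the number of atoms, and $g=U/(U+\Delta_s)$. Our main result is that, whenever
\begin{equation}
\kappa\equiv 11g-10-60/F>0, \label{cond}
\end{equation}
the ground space is spanned by two explicit crystals, and
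\begin{equation}
\Delta_m\geq\frac{\kappa W}{4}\left(\frac23-3^{2-N}\right). \label{main}
\end{equation}
The bound is asymptotically exact as $\kappa\to1$. We also obtain the collective mode in closed form for large $F$, which accounts for the observations of Ref.~\cite{chen} in that limit, and we prove three bounds that hold at every $F$.

Condition \eqref{cond} is sufficient but is not claimed to be necessary. It does not include the parameters emphasized in Ref.~\cite{chen}, $F\approx7$ and $U=20\Delta_s$. There we prove stability for the projected model and for the two-band model with a flattened lower band. For the fully dispersive model at that point the evidence remains numerical.

Section~\ref{sec_model} defines the model and constructs the crystals. Section~\ref{sec_mixing} derives operator inequalities for band mixing and dispersion. Section~\ref{sec_phase} proves Eq.~\eqref{main}, finds the collective mode, and bounds the phase boundary. Section~\ref{sec_summary} is a summary.

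\section{Model}
\label{sec_model}

In this section we show that the crystals are exact eigenstates for all parameters. We use the tight-binding model of Ref.~\cite{chen} at the Raman wavevector studied there, $k_R=k_L/2$. The ring has $L\geq8$ sites, with $L$ a multiple of four, and holds $N=L/2$ atoms:
\begin{equation}
H=\sum_k c_k^\dagger\,(2t\sin k\,\sigma_z+\Omega\sigma_x)\,c_k+UN_d .
\end{equation}
Here $t,\Omega,U>0$, and $N_d$ counts doubly occupied sites. Let $a$ and $b$ annihilate the $\sigma_x=-1$ and $+1$ states. Shifting $k$ by $\pi/2$ gives
\begin{equation}
H=\sum_k\left[\Omega(b_k^\dagger b_k-a_k^\dagger a_k)-2t\cos k\,(a_k^\dagger b_k+b_k^\dagger a_k)\right]+UN_d ,
\end{equation}
with $N_d=\sum_x(a_xb_x)^\dagger a_xb_x$. We label states by the eigenvalue $e^{2iK}$ of translation by two sites. The shift preserves this eigenvalue because $N$ is even.

Set $(d_{x1},d_{x2})=(a_x,b_x)$ on even sites and $(b_x,a_x)$ on odd sites. In this basis, which also appears in Ref.~\cite{barbarino}, $H$ is a Hubbard chain in a staggered field:
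\begin{equation}
H=-t\sum_{x,s}(d_{xs}^\dagger d_{x+1,s}+\mathrm{H.c.})-\Omega\sum_x(-1)^x(d_{x1}^\dagger d_{x1}-d_{x2}^\dagger d_{x2})+UN_d . \label{stag}
\end{equation}
The numbers $N_1$ and $N_2$ of the two species are conserved.

The band energies are $\pm\epsilon_k$, where
\[
\epsilon_k=\sqrt{\Omega^2+4t^2\cos^2k}\equiv\Omega+w_k .
\]
Thus $\Delta_s=2\Omega$ and $0\leq w_k\leq W$. We write $f=1/F$, so that $t^2/\Omega^2=f(1+f)$. A bar denotes the average over allowed momenta. Since $w_k$ is concave in $\cos^2k$, we have $\bar w\geq W/2$.

The lower and upper band operators $\alpha$ and $\beta$ are defined by
\begin{equation}
a_k=C_k\alpha_k-S_k\beta_k,\qquad b_k=S_k\alpha_k+C_k\beta_k , \label{rot}
\end{equation}
where $C_k=\cos\theta_k$, $S_k=\sin\theta_k$, $\tan2\theta_k=2t\cos k/\Omega$, and $|\theta_k|<\pi/4$. We write $(S\alpha)_x$ for the Fourier transform of $S_k\alpha_k$, and similarly for the other products. With $E_0=-N\bar\epsilon$,
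\begin{equation}
H-E_0=\Lambda+\sum_k(\Delta_s+w_k)\beta_k^\dagger\beta_k+UN_d ,\qquad
\Lambda=N\bar w-\sum_kw_k\alpha_k^\dagger\alpha_k . \label{bands}
\end{equation}

The function $C_k$ has only even harmonics and $S_k$ only odd ones. The Wannier operator $\alpha_x$ therefore belongs to species 1 for even $x$ and to species 2 for odd $x$. Each of the crystals
\begin{equation}
|\mathrm{even}\rangle=\prod_{x\ \mathrm{even}}\alpha_x^\dagger|0\rangle,\qquad
|\mathrm{odd}\rangle=\prod_{x\ \mathrm{odd}}\alpha_x^\dagger|0\rangle \label{crystal}
\end{equation}
fills the lower band of a single species. It has $N_d=0$ and is an eigenstate with energy $E_0$ for every $U$. Its atomic density is $[1\pm(-1)^xm]/2$, where $m=\overline{\Omega/\epsilon}$. These states do not change when the band energies are rescaled, which explains the unchanged ground state in Ref.~\cite{chen}.

\section{Band Mixing and Band Dispersion}
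\label{sec_mixing}

In this section we eliminate the upper band, reduce the lower band to short-range operators, and show that the kinetic energy of crystal defects cannot pay for their interaction energy.

\subsection{Band mixing}

The projected double occupancy is
\[
V=\sum_xp_x^\dagger p_x,\qquad p_x=(C\alpha)_x(S\alpha)_x .
\]
Let $N_\beta$ count upper-band atoms. The model of Ref.~\cite{lin} is $H^P=UV$, restricted to $N_\beta=0$. We claim that, for all parameters and any $0\leq\mu<\Delta_s$,
\begin{equation}
H-E_0\geq\Lambda+U_\mu V+\mu N_\beta,\qquad
\frac1{U_\mu}=\frac1U+\frac{1+\rho/2}{\Delta_s-\mu}, \label{dyson}
\end{equation}
where $\rho=\overline{S^2}$. Since $|S_k|\leq t|\cos k|/\Omega$, we have $\rho\leq f(1+f)/2$. The idea of spending kinetic energy to soften a strong repulsion is Dyson's \cite{dyson}, and $U_\mu$ has the form of Kanamori's effective interaction \cite{kanamori}.

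To prove Eq.~\eqref{dyson}, use Eq.~\eqref{rot} to write
\[
p_x=a_xb_x-a_x(C\beta)_x-(S\alpha)_x(S\beta)_x .
\]
We have $\|a_x\|=1$ and $\|(S\alpha)_x\|^2=\rho$. For any state $\Psi$, the triangle inequality for the norm $(\sum_x\|p_x\Psi\|^2)^{1/2}$ gives
\[
\langle V\rangle^{1/2}\leq\langle N_d\rangle^{1/2}+\langle N_C\rangle^{1/2}+\langle\rho N_S\rangle^{1/2},
\]
where $N_C=\sum_kC_k^2\beta_k^\dagger\beta_k$ and $N_S=\sum_kS_k^2\beta_k^\dagger\beta_k$. The Cauchy-Schwarz inequality then yields
\[
U_\mu V\leq UN_d+(\Delta_s-\mu)(N_C+2N_S).
\]
Finally, $\Delta_sS_k^2=w_k\Omega/\epsilon_k\leq w_k$, so $(\Delta_s-\mu)(1+S_k^2)\leq\Delta_s+w_k-\mu$. Comparison with Eq.~\eqref{bands} proves the claim.

\subsection{Band dispersion}

Let $n_x=\alpha_x^\dagger\alpha_x$ and $h_x=\alpha_{x+1}^\dagger\alpha_{x-1}+\mathrm{H.c.}$ Define
\begin{align*}
D_0&=\sum_x(1-n_x)(1-n_{x+1}), & T_0&=\sum_x(1-n_x)h_x, & Q&=2D_0-T_0,\\
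D_1&=\sum_xn_xn_{x+1}, & T_1&=\sum_xn_xh_x, & P&=2D_1+T_1 .
\end{align*}
The operators $D_0$ and $D_1$ count the two kinds of defective bond. Counting particles gives
\begin{equation}
D_0-D_1=2N_\beta\geq0,\qquad T_0+T_1=P-Q+4N_\beta . \label{count}
\end{equation}

The operators $\Lambda$ and $V$ have infinite range. However, their long-range parts are bounded by the number of defects, with no factor of $L$. Put $q^2=f/(1+f)$. The Appendix shows that, for $F\geq7$ and in every state,
\begin{align}
\left|\left\langle\Lambda-\bar wN_\beta+\tfrac W4(T_0+T_1)\right\rangle\right|&\leq\tfrac12Wf\langle D_0\rangle, \label{tailK}\\
\left|\langle V\rangle^{1/2}-v\langle P\rangle^{1/2}\right|&\leq q^3(1+6q^2)\langle D_0\rangle^{1/2}, \label{tailV}
\end{align}
where the constant $v$ obeys $\frac q2(1-\frac38q^2)\leq v\leq\frac q2$.

\subsection{Kinetic energy of defects}

The elementary estimate $\pm T_0\leq2D_0$ gives only $Q\geq0$. We prove the stronger inequalities
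\begin{equation}
\pm T_0\leq\tfrac43D_0+\tfrac13D_1,\qquad \pm T_1\leq\tfrac43D_1+\tfrac13D_0, \label{defect}
\end{equation}
for any number of lower-band particles. The second follows from the first under $\alpha_x\leftrightarrow\alpha_x^\dagger$. With at most two particles $\|T_0\|\leq4\leq D_0$, so we assume at least three.

Describe a configuration by its spacings $z_i\geq0$, the numbers of empty sites between successive particles. Then $D_1$ counts zero spacings, and $D_0=\sum_i\max(z_i-1,0)$. A term of $T_0$ moves a pair of empty sites from a donor spacing to an adjacent receiver spacing, with amplitude $\pm1$.

We use the weighted Schur test. Give each move a weight $r>0$ and its reverse the weight $1/r$. Since $2|\psi\psi'|\leq r|\psi|^2+|\psi'|^2/r$, the operators $\pm T_0$ are bounded by the diagonal operator that sums the weights of all moves out of a configuration.

For either of the two spacings in a move, let $z$ be its size \emph{without} the transferred pair. Let $z'$ be the size of its other neighboring spacing, which the move does not change. Assign it the value
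\[
\phi=\begin{cases}1,&z=0,\ z'\leq1,\\ 5/6,&z=0,\ z'\geq2,\\ 3/5,&z=1,\\ 3/7,&z\geq2.\end{cases}
\]
We take $r=\phi_{\rm receiver}/\phi_{\rm donor}$, which is inverted when the move is reversed.

Now distribute $\frac43D_0+\frac13D_1$ as a budget among the donors, that is, the spacings of size at least two. A donor of size $z_i$ gets $\frac43(z_i-1)$. Each zero spacing divides its $\frac13$ equally among the donors adjacent to it, if there are any. A donor thus collects a share $\sigma$ from each of its two receivers, and the possibilities are
\[
(\phi_{\rm receiver},\sigma)=(1,\tfrac13),\quad(\tfrac56,\tfrac16),\quad(\tfrac35,0),\quad(\tfrac37,0).
\]
We check that every donor can pay for its two moves.

\begin{enumerate}
\item If $z_i\geq4$, then $\phi_{\rm donor}=\frac37$. Each move has weight $\frac73\phi_{\rm receiver}\leq2+\sigma$.
\item If $z_i=3$, then $\phi_{\rm donor}=\frac35$. Each move has weight $\frac53\phi_{\rm receiver}\leq\frac43+\sigma$.
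\item If $z_i=2$ and neither neighbor is a donor, then $\phi_{\rm donor}=1$. Each move has weight $\phi_{\rm receiver}\leq\frac23+\sigma$.
\item If $z_i=2$ and exactly one neighbor is a donor, the move toward it has weight $\frac37$. The other has weight $\frac65\phi_{\rm receiver}$. The possible totals are $\frac{57}{35},\frac{10}7,\frac{201}{175}$, against budgets $\frac53,\frac32,\frac43$.
\item If $z_i=2$ and both neighbors are donors, the total is $\frac{36}{35}<\frac43$.
\end{enumerate}
This proves Eq.~\eqref{defect}. Together with $D_1\leq D_0$ it gives
\begin{equation}
D_0\leq3Q,\qquad P\leq\tfrac{11}3D_0\leq11Q . \label{PQ}
\end{equation}

The operator $Q$ annihilates the two crystals. We next show that, on their orthogonal complement,
\begin{equation}
Q\geq\tfrac23-3^{2-N}. \label{Qgap}
\end{equation}
If $N_\beta\geq1$, then $D_0\geq2$, and Eq.~\eqref{PQ} suffices. If $N_\beta=0$, there are $N$ spacings with sum $N$, and $Q$ conserves the number of pairs $M=\sum_i\lfloor z_i/2\rfloor\leq D_0$. The configurations with $M=0$ are the crystals, and Eq.~\eqref{PQ} covers $M\geq2$.

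For $M=1$, exactly two spacings are even, and one pair hops around the ring of spacings. The diagonal energy $2D_0$ is 2 when the pair is on an even spacing and 4 otherwise. The even spacings cut the ring into arcs of $l$ and $N-l$ steps. We apply the Schur test again, with the value $(3^{-j}+3^{j-l})/(1+3^{-l})$ at step $j$ of an arc of length $l$. On odd spacings the resulting lower bound is $4-\frac{10}3=\frac23$. On even spacings it is $2-R_l-R_{N-l}$, where
\[
R_l=\frac{3^{-1}+3^{1-l}}{1+3^{-l}} .
\]
Now $R_1=1$, $R_{N-1}\leq\frac13+3^{2-N}$, and $R_l\leq\frac35$ for $l\geq2$. Equation~\eqref{Qgap} follows.

\section{Phase Diagram and Stability}
\label{sec_phase}

We now bound the stability lobe from inside and outside. Raising $U$ lowers no eigenvalue and leaves $E_0$ fixed. At given $t$ and $\Omega$ there is therefore a single threshold $U_c$, possibly infinite, above which the crystals are ground states for all sufficiently large $L$. Below, $o(1)$ denotes a term that vanishes as $L\to\infty$.

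\subsection{Stability of the crystal}

Assume Eq.~\eqref{cond}, so that $f<1/60$, and take $\mu=W/2$ in Eq.~\eqref{dyson}. Equations~\eqref{count} and \eqref{tailK}, with $\bar w\geq W/2$, give
\begin{equation}
\Lambda+\tfrac W2N_\beta\geq\tfrac W4\,(Q-P-2fD_0). \label{s1}
\end{equation}
For these values of $f$ we have $q^3(1+6q^2)/v\leq2.22f$. Equations~\eqref{tailV} and \eqref{PQ} then imply
\begin{equation}
\langle V\rangle/v^2\geq\langle P\rangle-4.44f\sqrt{\langle P\rangle\langle D_0\rangle}\geq\langle P\rangle-25.6f\langle Q\rangle . \label{s2}
\end{equation}
Also $U_\mu\geq g\Delta_s(1-0.76f)$ and $v^2\geq\frac f4(1-1.75f)$. Hence $U_\mu v^2\geq g'W/4$, where $g'=g(1-2.51f)$ lies between 0 and 1. Inserting Eqs.~\eqref{s1} and \eqref{s2} into Eq.~\eqref{dyson}, and using Eq.~\eqref{PQ}, we obtain
\begin{align}
H-E_0&\geq\tfrac W4\left[Q-(1-g')P-25.6fQ-2fD_0\right]\nonumber\\
&\geq\tfrac W4\left[1-11(1-g)-(27.7+25.6+6)f\right]Q\ \geq\ \tfrac14\kappa WQ .
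\end{align}
By Eq.~\eqref{Qgap}, the crystals span the ground space and the gap obeys Eq.~\eqref{main}. This proves the main result. In terms of the threshold,
\begin{equation}
U_c\leq\frac{10F+60}{F-60}\,\Delta_s\qquad(F>60). \label{upper}
\end{equation}

Without dispersion the argument extends to $F\geq7$ and to every $U>0$. For $N_\beta=0$, the particle-hole transformation exchanges $P$ and $Q$. Thus $D_0\leq3P$, and $P$ also obeys Eq.~\eqref{Qgap}. Since $q^2\leq1/8$, Eq.~\eqref{tailV} gives
\begin{equation}
V\geq\left[v-\sqrt3\,q^3(1+6q^2)\right]^2P\geq(0.09q)^2P . \label{proj}
\end{equation}
So $H^P$ has exactly the two crystals as ground states, with a gap bounded below uniformly in $L$. The same holds with full band mixing and a flattened lower band, which is the limit $\varepsilon=0$, $\eta=1$ of Ref.~\cite{chen}. That model is $H-\Lambda$ up to a constant, and the claim follows from Eqs.~\eqref{dyson} and \eqref{proj} with $\mu=\Delta_s/2$.

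\subsection{Emergent kinetics}

Moving one atom to the other sublattice takes $|\mathrm{even}\rangle$ into the sector $N_2=1$. We call the lowest level of this sector at each momentum the emergent mode, and write its energy as $E_0+\mathcal E(K)$. We show that, for $F\geq7$ and all $U$,
\begin{equation}
\mathcal E(K)=\frac W4\left[\frac{4g^2-2J_K^2}{2g+J_K}+O(1/F)+o(1)\right],\qquad
J_K=\left|1+(1-g)e^{2iK}\right| . \label{disp}
\end{equation}
All constants implied by $O$ in this subsection are independent of $U$, $K$, and $L$.

Let $\mathcal L$ be the subspace with $N_2=1$ and $N_\beta=0$. There $D_0\leq2$, so Eqs.~\eqref{tailK} and \eqref{tailV} give $V=\frac f4P+O(f^2)$ and
\begin{equation}
\Lambda+g\Delta_sV=\tfrac W4\left[H_g+O(f)\right],\qquad H_g=2gD_1-T_0-(1-g)T_1 , \label{Hg}
\end{equation}
in operator norm.

We first diagonalize $H_g$. A basis state of $\mathcal L$ has a particle on an odd site and a hole on an even site, at odd separation $r$. Both species numbers are odd, so ordering the operators by species removes all fermion signs. The diagonal energy is $2g$ at $r=\pm1$ and $4g$ elsewhere.

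A step $r\to r+2$ can be made by either the hole or the particle. At momentum $K$ its amplitude is $-[1+(1-g)e^{2iK}]$, except for the step $-1\to1$, where it is $-[(1-g)+e^{2iK}]$. Both have modulus $J_K$. The phases can be gathered on the link farthest from $r=\pm1$, where they do not affect the lowest level as $L\to\infty$. The positive function $\lambda^{|r|/2}$, with $\lambda=J_K/(2g+J_K)$, is then an eigenfunction and hence the ground state. Its energy $2g-J_K-J_K\lambda$ is the fraction in Eq.~\eqref{disp}, and is at most $2/3$.

For the lower bound on $\mathcal E(K)$, take $\mu=2W$ in Eq.~\eqref{dyson}, so that $U_\mu=g\Delta_s[1+O(f)]$. The right side conserves $N_\beta$, $N_2$, and $e^{2iK}$. On $\mathcal L$ it reduces to Eq.~\eqref{Hg}. For $N_\beta\geq1$ it is at least $W$, because $\Lambda\geq-W$ when $N_2=1$.

For the upper bound, let $\Phi\in\mathcal L$ be the normalized lowest state of $H_g$ at momentum $K$. We use the Gutzwiller state \cite{gutzwiller} $\Psi=(1-gN_d)\Phi$. In this sector $N_d$ is a projector whose compression to $\mathcal L$ is $V$. Hence $\|N_d\Phi\|^2=\langle V\rangle_\Phi=O(f)$ and $\|\Psi\|^2=1+O(f)$. Put $X=H-E_0-UN_d$. Then $X\Phi=\Lambda\Phi\in\mathcal L$, so $\langle\Phi|XN_d|\Phi\rangle=O(Wf)$.

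The state $N_d\Phi$ has $N_\beta\leq2$, and on such states $X\leq\Delta_sN_\beta+O(W)$. Its $N_\beta=2$ component is $-\sum_x[(S\beta)_x(C\beta)_x]^\dagger p_x\Phi$. The upper-band pairs in this sum are the antisymmetrized images of the orthonormal states $|x\rangle\otimes|x\rangle$ under $S\otimes C$. Their Gram matrix therefore has norm at most $2\max_kS_k^2\leq2f$, and the component has squared norm $O(f^2)$. It follows that
\[
\langle\Psi|H-E_0|\Psi\rangle\leq\langle\Lambda\rangle_\Phi+\left[g^2\Delta_s+(1-g)^2U\right]\langle V\rangle_\Phi+O(Wf).
\]
The bracket equals $g\Delta_s$. With Eq.~\eqref{Hg}, this proves Eq.~\eqref{disp}.

The leading term of Eq.~\eqref{disp} is smallest at $K=0$ (modulo $\pi$), where Ref.~\cite{chen} found the minimum. Its value there is $\frac W2(g^2+4g-4)/(g+2)$, which is negative for $g<2\sqrt2-2$. Combining this with Eq.~\eqref{upper} brackets the lobe at vanishing bandwidth:
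\begin{equation}
2+2\sqrt2\leq\liminf_{F\to\infty}\frac{U_c}{\Delta_s}\leq\limsup_{F\to\infty}\frac{U_c}{\Delta_s}\leq10 . \label{tip}
\end{equation}
The condition $U\gg W$ is thus not enough for the crystal. The interaction must also be several times the band gap.

Inside the lobe $\Delta_m\leq\mathcal E(0)$. Equations~\eqref{main} and \eqref{disp} therefore show that, in the thermodynamic limit,
\begin{equation}
\Delta_m/W\to1/6\qquad\text{as }F\to\infty\text{ and }U/\Delta_s\to\infty .
\end{equation}

For the projected model, note that $H_g=Q$ on $\mathcal L$ at $g=1$, so the gaps of $Q$ and $P$ tend to $2/3$. Equations~\eqref{tailV} and \eqref{proj} then give the gap $\frac{U}{6F}[1+O(1/F)]$ for $H^P$. To leading order this is one third of the nearest-neighbor repulsion $2Uv^2$, the ratio seen numerically in Ref.~\cite{lin}. Projection thus overestimates the gap by a factor of order $U/\Delta_s$. At $U=20\Delta_s$ and $F\to\infty$, our bounds place this factor between 27 and 42.

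\subsection{Arbitrary flatness}

The remaining bounds hold for all $t,\Omega>0$. In this subsection bars denote integrals over the Brillouin zone. Define
\[
m=\overline{\Omega/\epsilon},\qquad m'=\overline{2\Omega\sin^2k/\epsilon},\qquad u=\Omega/\bar\epsilon .
\]
Jensen's inequality gives $m>u$. We show that
\begin{align}
\min_K\mathcal E(K)&\leq G+o(1), & G&\equiv\frac{\Delta_s(m-u)}{1+u^2-2um}, \label{ceiling}\\
U_c&\geq\frac{2t^2(1-mm')}{\Omega(m-u)}-\Delta_s-2W, && \label{lower}\\
\max_K\mathcal E(K)-\min_K\mathcal E(K)&\leq\frac{16t^2}{U-W-G}+o(1), & U&>W+G . \label{width}
\end{align}

For $N_2=1$, a Jordan-Wigner transformation turns Eq.~\eqref{stag} into two species of hard-core bosons with periodic boundary conditions. We keep the symbol $d$ for them. All off-diagonal matrix elements are then non-positive. Let $\Psi_0$ be the positive ground state of $N$ bosons of species 1. It corresponds to the filled lower band with antiperiodic boundary conditions. Its energy is $E_0'=E_0+o(1)$, because $\epsilon_k$ is smooth and periodic.

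In the spirit of the spin-flip test of Ref.~\cite{ska}, we use the states
\[
\Psi_1=\sum_x\frac{1-(-1)^xu}{2}\,d_{x2}^\dagger d_{x1}\Psi_0,\qquad
\Psi_2=\sum_xd_{x2}^\dagger d_{x1}^\dagger\chi_x,\qquad
\chi_x=d_{x1}(d_{x-1,1}+d_{x+1,1})\Psi_0 .
\]
They have $N_d=0$ and $N_d=1$, respectively. We omit terms that vanish relative to $N$.

The density of $\Psi_0$ gives $\|\Psi_1\|^2=\frac N4(1+u^2-2um)$. There are two contributions to $\langle\Psi_1|H-E_0'|\Psi_1\rangle$. Reversing the field on the flipped atom contributes $\frac{N\Omega}2[m(1+u^2)-2u]$. The flip amplitude changes by $\pm u$ when that atom hops, which contributes $u^2/2$ times the magnitude $N(\bar\epsilon-\Omega m)$ of the kinetic energy of $\Psi_0$. The sum is
\[
\langle\Psi_1|H-E_0'|\Psi_1\rangle=\tfrac12N\Omega(m-u),
\]
which proves Eq.~\eqref{ceiling}.

The flip amplitudes on adjacent sites add to one, so $N_dH\Psi_1=-t\Psi_2$. In fermion language, $\chi_x$ is obtained by removing the orbitals $|x\rangle$ and $|x-1\rangle-|x+1\rangle$ from the filled band. Their cross contraction vanishes by reflection symmetry. Wick's theorem gives
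\[
\|\chi_x\|^2=\tfrac12[1+(-1)^xm][1-(-1)^xm'],\qquad \|\Psi_2\|^2=N(1-mm').
\]
Since $\Psi_2$ is non-negative, terms that move the doubly occupied site can only lower its energy. That site has energy $U$, and each of the two holes in $\chi_x$ costs at most $\Omega+W$. Hence
\[
\langle\Psi_2|H-E_0'|\Psi_2\rangle\leq(U+\Delta_s+2W)\|\Psi_2\|^2 .
\]
If $U$ is below the right side of Eq.~\eqref{lower}, the form $H-E_0'$ on the span of $\Psi_1$ and $\Psi_2$ has a negative eigenvalue that stays away from zero as $L\to\infty$. This proves Eq.~\eqref{lower}. For $\Omega\ll t$ the bound grows as $2\pi t^3/[\Omega^2\ln(t/\Omega)]$.

To prove Eq.~\eqref{width}, let $E_0+\mathcal E_\infty$ be the minimum energy of states with $N_2=1$ and $N_d=0$. The state $\Psi_1$ shows that $\mathcal E_\infty\leq G+o(1)$. A minimizer can be chosen non-negative and invariant under translation by two sites. Order the atoms as $x_1<\dots<x_N$, and let the $j$th be the atom of species 2. We apply a twist of the Lieb-Schultz-Mattis type \cite{lsm}, multiplying the minimizer by
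\[
\exp\left[\frac{2\pi i\,l}{N}\Big(j+\frac1L\sum_nx_n\Big)\right],\qquad l=0,\dots,N-1 .
\]
Every hop to the right that keeps $N_d=0$ changes this phase by $2\pi l/(NL)$. This includes the hop from site $L$ to site 1, which raises $j$ by one modulo $N$. The twist therefore costs $O(t/L)$. It also multiplies the translation eigenvalue by $e^{\pm2\pi il/N}$, so $\mathcal E(K)\leq\mathcal E_\infty+o(1)$ for every $K$.

Conversely, the $N_d=1$ block of $H-E_0$ is at least $U-W$. Each configuration in either block connects to at most four in the other, so the coupling between the blocks has norm at most $4t$. Completing the square gives $\mathcal E(K)\geq\mathcal E_\infty-16t^2/(U-W-\mathcal E_\infty)$. This proves Eq.~\eqref{width}.

At $\Omega=2.5t$, the value used in Ref.~\cite{chen}, the integrals are $m\approx0.88030$, $m'\approx0.93456$, and $u\approx0.87364$. The crystal then needs $U>14t$, and its gap in the thermodynamic limit is below $0.15t$ for every $U$. A Feshbach resonance can therefore raise the gap only up to a fixed ceiling. By Eq.~\eqref{width}, a very large $U$ also removes the dispersion of the emergent mode.

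\section{Summary}
\label{sec_summary}

We have proved that the two-band model of Ref.~\cite{chen} has a gapped Wigner crystal phase in the thermodynamic limit. Under condition \eqref{cond} its ground states are exactly those of Eq.~\eqref{crystal}, and the gap bound \eqref{main} becomes sharp, with value $W/6$, at strong coupling and large flatness. For $F\geq7$, band mixing alone does not destroy the crystal at any $U>0$. Equation~\eqref{disp} gives the emergent mode, and Eqs.~\eqref{ceiling}--\eqref{width} limit the gap, the lobe, and the emergent bandwidth at every flatness ratio.

We have not located the phase boundary exactly, identified the phase outside the lobe, or treated $k_R\neq k_L/2$. A proof of stability with full dispersion for $F\leq60$ remains open.

\appendix

\section{Long-Range Terms in the Wannier Basis}

Here we prove Eqs.~\eqref{tailK} and \eqref{tailV}. Let $\zeta=e^{ik}$, and recall that $q^2\leq1/8$. Since $t/\Omega=q/(1-q^2)$,
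\[
\epsilon_ke^{2i\theta_k}=\Omega+2it\cos k=\frac{\Omega}{1-q^2}(1+iq\zeta)(1+iq/\zeta).
\]
Taking the modulus and the phase gives
\begin{equation}
\epsilon_k=\frac W{2q^2}(1+q^2\zeta^2)^{1/2}(1+q^2\zeta^{-2})^{1/2},\qquad
C_k+iS_k=\varphi(iq\zeta)\,\varphi(iq/\zeta), \label{factor}
\end{equation}
where $\varphi(y)=[(1+y)/(1-y)]^{1/4}$.

We begin with the dispersion. Write $B_j=\binom{1/2}{j}$. For $j\geq1$ the coefficient of $\zeta^{\pm2j}$ in $\epsilon_k$ is
\[
\tau_j=\tfrac W2q^{2j-2}\sum_{l\geq0}B_lB_{l+j}q^{4l}.
\]
The terms with $l\geq1$ are opposite in sign to the first. Their total magnitude is at most $|B_j|$, because $\sum_{l\geq1}|B_l|=1$. Hence $|\tau_j|\leq\frac W2|B_j|q^{2j-2}$. Comparing $k=0$ with $k=\pi/2$ also gives $W/4=\tau_1+\tau_3+\cdots$.

In real space,
\[
\Lambda=\bar wN_\beta-\sum_{j\geq1}\tau_j\sum_x(\alpha_{x+2j}^\dagger\alpha_x+\mathrm{H.c.}),
\]
where terms with $2j$ divisible by $L$ are omitted because they are included in $\bar w$. Each hopping term, with either sign, is bounded by the projector onto $n_x\neq n_{x+2j}$. That condition requires a defective bond between the two sites. The sum over $x$ is thus bounded by $2j(D_0+D_1)\leq4jD_0$.

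The left side of Eq.~\eqref{tailK} is therefore at most $4\langle D_0\rangle[2|\tau_2|+\sum_{j\geq3}(j+1)|\tau_j|]$. Now $2|B_2|=\frac14$, and $(j+1)|B_j|\leq\frac14$ for $j\geq3$. Since $\sum_{j\geq2}q^{2j-2}=f$, Eq.~\eqref{tailK} follows.

We turn to the interaction. The Taylor coefficients of $\varphi$ obey
\[
(n+1)\varphi_{n+1}=\tfrac12\varphi_n+(n-1)\varphi_{n-1}.
\]
They begin $1,\frac12,\frac18,\frac3{16}$, and by induction $0<\varphi_n\leq\frac3{16}$ for $n\geq2$. By Eq.~\eqref{factor}, the coefficient of $\zeta^{\pm n}$ in $C_k+iS_k$ is $i^ns_n$, where
\[
s_n=q^n\sum_{l\geq0}(-q^2)^l\varphi_l\varphi_{l+n}.
\]
Even $n$ belong to $C$ and odd $n$ to $S$. For $l_0\geq2$, the terms of the sum with $l\geq l_0$ have total magnitude at most $0.041q^{2l_0}$. This gives
\[
1-\tfrac14q^2\leq s_0\leq1,\qquad \tfrac q2(1-\tfrac18q^2)\leq s_1\leq\tfrac q2,\qquad
|s_2|\leq0.126q^2,\qquad |s_n|\leq0.189q^n\quad(n\geq3).
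\]

Set $v=s_0s_1$, which lies in the stated range. Then $p_x$ is $v\,\alpha_x(\alpha_{x-1}+\alpha_{x+1})$ plus a remainder. The leading part satisfies $\sum_x\|\alpha_x(\alpha_{x-1}+\alpha_{x+1})\Psi\|^2=\langle P\rangle$. The remainder consists of the terms $\pm s_{|j|}s_{|l|}\alpha_{x+j}\alpha_{x+l}$, with $j$ even, $l$ odd, and $|j|+|l|\geq3$.

For odd $r>0$, the equality $n_x=n_{x+r}$ requires a defective bond in between. It therefore holds for at most $2rD_0$ sites $x$. At most half of these have $n_x=1$, since the lower band is at most half filled. Thus $\sum_xn_xn_{x+r}\leq rD_0$. By the triangle inequality, the left side of Eq.~\eqref{tailV} is at most
\[
\langle D_0\rangle^{1/2}\sum_{|j|+|l|\geq3}|s_{|j|}s_{|l|}|\sqrt{|j-l|}.
\]
The terms with $|j|+|l|=3$ sum to at most $[0.378\sqrt3+0.126(1+\sqrt3)]q^3<q^3$. For odd $n\geq5$ there are $2n$ terms with $|j|+|l|=n$, each at most $0.189\sqrt n\,q^n$. Their total is at most
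\[
\frac{0.378\cdot5^{3/2}\,q^5}{1-(7/5)^{3/2}q^2}<6q^5 .
\]
This proves Eq.~\eqref{tailV}.

\end{document}
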